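# Exact mode coupling limit of the nonlinear hydrodynamics of a hard sphere fluid

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve, in a controlled limit, the Langevin equations that Lust, Valls and Dasgupta integrated numerically for a three-dimensional hard sphere fluid with the Ramakrishnan–Yussouff free energy. The small parameter is the Percus–Yevick compressibility $\delta$, the noise strength is $g\delta$, and wavenumbers lie in a fixed band. We prove that, as $\delta\to0$, every order in $g$ of the rescaled density correlation function has a finite limit. All vertex corrections and all advective nonlinearities drop out. The limiting series has a nonzero radius of convergence, and its sum obeys the mode coupling equations, with a memory kernel of order one. From these equations we derive the stretching, the two-stage decay, their wavenumber dependence, the growth of the relaxation time, and the location of the ideal glass singularity. The limit is taken order by order and does not include activated processes.

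## I. INTRODUCTION

Density fluctuations in a supercooled liquid relax slowly, in two stages, and nonexponentially. Mode coupling (MC) theory [1,2] explains these features by a feedback in which the friction on one density mode is supplied by pairs of other modes. Its central step is the neglect of vertex corrections [3], and no small parameter has been available to justify that step in a fluid.

Lust, Valls and Dasgupta (LVD) [4] avoided the approximation by integrating the equations of nonlinear fluctuating hydrodynamics (NFH) numerically. They used the Ramakrishnan–Yussouff (RY) free energy, the Percus–Yevick (PY) direct correlation function, and weak noise. They fitted their data to stretched exponentials, two-stage decays and a Vogel–Fulcher law. One of their aims was to test the MC approximations.

Later simulations examined free energy barriers [5] and stronger noise [6]. On the analytic side, the role of the coupling between density and currents has been disputed [7,8]. As Ref. [6] stresses, the usual expansion of NFH is in a parameter that is not small.

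The known exact realizations of MC equations use many components with random couplings [9]. Deterministic substitutes for the randomness have also been constructed [10], but none of them is a fluid. The natural candidate for a fluid was infinite dimension. There the dynamics can be solved and differs from MC theory, which also fails for the three-dimensional mean-field liquid with random shifts [11].

In this paper we show that the LVD model itself has a limit, in three dimensions, in which MC theory is exact. At high density the PY structure factor concentrates on thin spherical shells of finite weight. If the noise strength $\theta$ is proportional to the shell thickness, then at every order of perturbation theory the correlation function on the shells obeys, asymptotically,

$$
\nu\,\partial_tS(k,t)+\frac{S(k,t)}{S(k,0)}+\int_0^t\!\mathcal M(k,t-t')\,\partial_{t'}S(k,t')\,dt'=0,
\qquad
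\mathcal M=\frac\theta2\int_{\bf p}S(p,t)\,S(|{\bf k}-{\bf p}|,t).
\tag{1.1}
$$

Here $\nu$ is the bare kinematic viscosity and $\int_{\bf p}=\int d^3p/(2\pi)^3$. All three terms are of the same order, so every loop order contributes. To our knowledge this is the first controlled derivation of self-consistent MC equations for a finite-dimensional fluid model without disorder or added components.

Several ingredients have precedents. Bengtzelius, Götze and Sjölander [1] replaced the structure factor by a shell *after* making the MC approximation. Brazovskii [12] used a thin shell to control the Hartree approximation for a quartic interaction, and his model has since been applied to glasses. Phase-space gains from overlapping loops are familiar for Fermi surfaces [13]. Mingo and Speicher [14] bound graph sums by ordering vertices from input to output. What is new here is the estimate of all diagrams when the cubic vertex is of leading order, together with the elimination of the hydrodynamic vertices.

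Section II defines the model and the limit. Section III estimates the diagrams. Section IV states the theorem, completes its proof, and discusses its consequences and limitations.

## II. THE MODEL

We set the sphere diameter, the particle mass and $k_BT$ equal to one. Let $n=\rho/\rho_0-1$, and let $\eta_f$ be the packing fraction. All fields are restricted to a fixed band $0<k_-\le k\le k_+$, with projector $P$. In the LVD simulation the box and the mesh impose cutoffs of about $1.9$ and $14.5$ along an axis.

The RY chemical potential is

$$
\mu=(B+\theta\zeta)\,n+P\,[\ln(1+n)-n],\qquad B(k)=1-\rho_0C(k)\equiv1/S_0(k).
\tag{2.1}
$$

The LVD model has $\zeta=0$. We allow any fixed continuous $\zeta(k)$, so that the shift of the static structure factor by fluctuations can be compensated if desired.

Baxter's factorization [15] of the PY solution gives $B=X^2+Y^2$, where

$$
X=\chi(1+3\chi)\,\Xi+3\chi\frac{\sin x}{x}+\cos x,\qquad Y=\chi x\,\Xi+\sin x .
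\tag{2.2}
$$

Here $x=k/2$, $\chi=\eta_f/(1-\eta_f)$ and $\Xi=3(\sin x-x\cos x)/x^3$. Our small parameter is

$$
\delta=S_0(0)=\frac{(1-\eta_f)^4}{(1+2\eta_f)^2}\simeq\frac1{9\chi^4}.
$$

Let $q_i=2x_i$, where $\tan x_i=x_i$, so that $q_1\simeq8.99$, $q_2\simeq15.45$, and so on. We assume that the band contains at least one $q_i$ and that none lies on its edge.

We have $X=3\chi^2\Xi+O(\chi)$, and likewise for the derivatives. Hence $X$ has simple zeros at wavenumbers $q_i^\delta\to q_i$, with $dX/dx\simeq9\chi^2\sin x_i/x_i^2$. Equation (2.2) also gives the identity $(1+3\chi)Y=xX+x^3\Xi/3$. Expressing $\Xi$ through $X$, we find

$$
Y=O(X/\chi)-\frac{x^2\sin x}{9\chi^2}+O(\chi^{-3}).
$$

Let $\Delta(k)$ be the distance from $k$ to the nearest $q_i^\delta$. It follows that on the band

$$
c\,(\delta+\Delta^2/\delta)\le B\le C\,(\delta+\Delta^2/\delta),
\tag{2.3}
$$

$$
\frac{B(q_i^\delta+\delta\kappa)}{\delta}\to b_i+d_i\kappa^2,\qquad
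b_i=\frac{x_i^4\sin^2x_i}{9},\qquad d_i=\frac{9\sin^2x_i}{4x_i^4}.
\tag{2.4}
$$

From here on, $c$ and $C$ without arguments are positive constants independent of $\delta$. Each peak of $S_0$ has height of order $1/\delta$, width of order $\delta$, and limiting area $A_i=2\pi/\sin^2x_i$. Since $x_i=(i+\tfrac12)\pi-\epsilon_i$ with $0<\epsilon_i<\tfrac14$, we also have

$$
q_i\ne q_j+q_l\quad\text{for all }i,j,l.
\tag{2.5}
$$

The proof uses only (2.3)–(2.5), and applies to any direct correlation function with these properties.

We turn to the dynamics. Write the physical time as $\nu t$ and the velocity as ${\bf V}/\nu$, and set $m=\nu^{-2}$. The LVD equations become

$$
\partial_tn=-\nabla\cdot P[(1+n){\bf V}],
\tag{2.6}
$$

$$
m\,\partial_t{\bf V}=-P[(1+n)\nabla\mu]-m\,P{\bf N}({\bf V},{\bf V})+\nabla^2{\bf V}+\boldsymbol\Theta .
\tag{2.7}
$$

The symmetric bilinear form ${\bf N}$ is defined by $N_i({\bf V},{\bf V})=\nabla_j(V_iV_j)+V_j\nabla_iV_j$. It satisfies $\int{\bf V}\cdot{\bf N}({\bf V},{\bf V})=0$. The Gaussian noise is white in time, with covariance $-2\theta\,\delta_{ij}\nabla^2$.

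The thermal value of $\theta$ is $1/\rho_0$. Like LVD, we treat the noise strength as a small adjustable parameter. Their Enskog viscosity, with the PY contact value, grows as $(1-\eta_f)^{-2}$. The limit we study is therefore

$$
\delta\to0,\qquad\theta=g\delta,\qquad 0<m\le C\delta .
\tag{2.8}
$$

Define the dynamic structure factor by $\langle n_{\bf k}(t)n_{{\bf k}'}(0)\rangle=\theta\,(2\pi)^3\delta^{(3)}({\bf k}+{\bf k}')\,S(k,t)$. We describe the supercooled liquid by its stationary loop expansion about the uniform state, in infinite volume:

$$
S(k,t)=\sum_{L\ge0}\theta^LS^{(L)}(k,t).
\tag{2.9}
$$

## III. METHODS

We first bound each dynamic diagram by a static integral. We then show that vertex corrections vanish, and finally remove the hydrodynamic vertices. Constants may depend on the diagram.

Let $w=1+S_0$ on the band and $w=0$ outside it. By (2.3),

$$
w\le C/\delta,\qquad\int_{\bf p}w\le C,\qquad\int_{\rm band}\min(1,S_0)\,d^3p\to0 .
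\tag{3.1}
$$

For radial functions we will use the bipolar formula

$$
(u*v)(k)\equiv\int_{\bf p}u(p)\,v(|{\bf k}-{\bf p}|)=\frac1{4\pi^2k}\iint_{|p-p'|\le k\le p+p'}pp'\,u(p)\,v(p')\,dp\,dp'.
\tag{3.2}
$$

### A. A static bound on dynamic diagrams

Introduce the operators

$$
\alpha=\theta^{1/2}\frac{\delta}{\delta n},\qquad
\boldsymbol\beta=\frac{\theta^{1/2}}m\frac{\delta}{\delta{\bf V}},\qquad
\alpha^\dagger=\theta^{-1/2}Bn-\alpha,\qquad
\boldsymbol\beta^\dagger=\theta^{-1/2}{\bf V}-\boldsymbol\beta .
$$

They are annihilation and creation operators for the Gaussian equilibrium of the linearized equations, with $[\alpha,\alpha^\dagger]=B$ and $[\beta_i,\beta_j^\dagger]=\delta_{ij}/m$. Put

$$
\psi=\theta^{-1/2}n=S_0(\alpha+\alpha^\dagger),\qquad
U=\theta^{-1/2}(\mu-Bn)=-\tfrac12\theta^{1/2}P\psi^2+\theta\left(\tfrac13P\psi^3+\zeta\psi\right)+\cdots .
$$

Substitution in the backward generator of (2.6) and (2.7) gives $\mathcal L=\mathcal L_0+\mathcal L_H+\mathcal L_U+\mathcal L_N$, where

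$$
\begin{aligned}
\mathcal L_0&=\int[\boldsymbol\beta^\dagger\cdot\nabla\alpha-\nabla\alpha^\dagger\cdot\boldsymbol\beta+\nabla^2\boldsymbol\beta^\dagger\cdot\boldsymbol\beta],\\
\mathcal L_H&=\theta^{1/2}\int\psi\,[\boldsymbol\beta^\dagger\cdot\nabla\alpha-\nabla\alpha^\dagger\cdot\boldsymbol\beta],\\
\mathcal L_U&=-\int(1+\theta^{1/2}\psi)\,\nabla U\cdot\boldsymbol\beta,\\
\mathcal L_N&=-m\theta^{1/2}\int[{\bf N}(\boldsymbol\beta^\dagger,\boldsymbol\beta^\dagger)+2{\bf N}(\boldsymbol\beta^\dagger,\boldsymbol\beta)]\cdot\boldsymbol\beta .
\end{aligned}
\tag{3.3}
$$

The terms $(1+n)\boldsymbol\beta\cdot\nabla\alpha$ cancel between the two equations of motion. The term with three $\boldsymbol\beta$'s vanishes because $\int{\bf V}\cdot{\bf N}=0$. The contraction of $\psi$ with $\nabla\alpha^\dagger$ inside $\mathcal L_H$ vanishes by parity.

We obtain (2.9) by expanding $\langle e^{T\mathcal L}\psi\,e^{t\mathcal L}\psi\rangle_0$ about $\mathcal L_0$, applying Wick's theorem, and letting $T\to\infty$. A diagram has two sources, at times $0$ and $t$. Each line starts at a creation operator and ends at a later annihilation operator, or joins two $\psi$'s of the same vertex. All gradients are bounded on the band. A factor $\theta\zeta$ is counted as a closed loop on its vertex, since it has the same size.

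Let $f$ solve $mf''+k^2f'+k^2Bf=0$ with $f(0)=1$ and $f'(0)=0$. Up to phases, the longitudinal lines $\alpha\alpha$, $\alpha\beta$ and $\beta\beta$ equal $Bf$, $f'/k$ and $S_0f''/k^2$. The transverse line is $m^{-1}e^{-k^2t/m}$. Write $r$ for any of $\alpha,\beta,\alpha^\dagger,\beta^\dagger$. A line of duration $t$ then satisfies

$$
|\psi\psi|\le CS_0e^{-cBt},\qquad|\psi r|\le Ce^{-cBt},\qquad|rr|\le C\left(Be^{-cBt}+m^{-1}e^{-ct/m}\right).
\tag{3.4}
$$

To check this, suppose first that $mB/k^2\le1/8$. Then

$$
f=\frac{s_+e^{-s_-t}-s_-e^{-s_+t}}{s_+-s_-},
$$

where $B\le s_-\le2B$ and both $s_+$ and $s_+-s_-$ are of order $1/m$. This gives (3.4). In the other case, (2.3) and (2.8) confine $mB/k^2$ to a compact subset of $(0,\infty)$. The equation is then uniformly stable in the variable $k^2t/m$, and $B$ is of order $1/m$, so (3.4) holds again.

Every vertex in (3.3) contains an annihilator $r$. Choose one, and call its line the *parent line* of the vertex. The parent lines form a forest rooted at the sources, so their durations can serve as the time integration variables.

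We bound every other line by its supremum and integrate the parent durations over $(0,\infty)$. The resulting weights, up to constants, are:

| Line | Starts at $\psi$ | Starts at $r$ |
|---|---|---|
| Parent line | $S_0$ | $1$ |
| Line ending at $\psi$ | $S_0$ | $1$ |
| Second line entering an $\mathcal L_N$ vertex, times that vertex's factor $m$ | $m$ | $1$ |

Thus **every line has weight at most $Cw$**. A line that starts at $r$ has weight at most $C$, and we call it *flat*. If we reserve half of each exponent along a path joining the sources, we also gain a factor $e^{-c\delta t}$.

Lines of zero momentum are outside the band. Every nonzero diagram is therefore a chain of one-particle-irreducible (1PI) insertions.

### B. Vertex corrections vanish

For a 1PI insertion $G$ with $L$ loops and external momentum $q$ in the band, define

$$
I_G(q)=\delta^L\int\prod_{\text{internal lines}}w ,
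$$

where the integral is over the loop momenta. Let $\bar G$ be the graph obtained by joining the two external legs. The insertion is a *skeleton* if $\bar G$ cannot be disconnected by cutting two lines or fewer.

**Lemma.** *Every skeleton satisfies $I_G\le C\delta$. If $L\ge2$, then $\sup_qw(q)I_G(q)\to0$.*

*Proof.* Equations (3.1) and (3.2) give

$$
w^{*2}(K)\le\frac C{K+\delta},\qquad w^{*j}\le C\quad(j\ge3).
\tag{3.5}
$$

For the second bound, note that the angular average of $1/|{\bf K}-{\bf p}|$ is at most $1/p$.

*The bound $C\delta$.* Assume first that $\bar G$ has no cut vertex and no self-loop. Let $u$ and $v$ be the vertices carrying the external legs. The $st$-numbering theorem [16] states that the vertices of a 2-connected graph with an edge $uv$ can be ordered from $u$ to $v$ so that every other vertex has both an earlier and a later neighbor.

Orient the lines along this order, which is unrelated to time. Let $i$ and $j$ count the incoming and outgoing lines of a vertex, including the external legs. Then $i,j\ge1$, $i+j\ge3$, and $L=\sum(i-1)$.

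Assign the factor $\delta^{i-1}$ to each vertex and integrate from the last vertex backwards. The vertex $v$ has $i\ge2$ and contributes at most $\delta$. At any other vertex, with total incoming momentum ${\bf K}$, integration over the outgoing momenta gives

$$
\delta^{i-1}w^{*j}(K).
\tag{3.6}
$$

If $i\ge2$, this is bounded because $w^{*j}\le C/\delta$. If $i=1$, then $j\ge2$ and $K\ge k_-$, so it is bounded by (3.5). Hence $I_G\le C\delta$.

*The gain for $L\ge2$.* It suffices to consider sequences along which $q$ converges. If the limit is not a shell radius, then $\delta w(q)\to0$ and we are done. Suppose therefore that it is a shell radius.

Let $y$ be the first vertex with $i\ge2$. The vertices before $y$ form a branching tree. If $y=v$, then $i=L+1\ge3$ there, and $I_G=O(\delta^2)$. If $y\neq v$ and $i\ge3$ or $j\ge3$, the factor (3.6) at $y$ is $O(\delta)$.

We are left with $y\ne v$, $i=2$ and $j\le2$. The incoming momenta ${\bf p}_1$ and ${\bf p}_2$ are leaves of the tree. The factor (3.6) is bounded, and it tends to zero uniformly when $K=|{\bf p}_1+{\bf p}_2|$ stays away from the finite set $\mathcal R=\{0\}\cup\{q_i\}$.

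Suppose that ${\bf p}_1$ and ${\bf p}_2$ are the only outgoing lines of one vertex. Then $j=1$ is impossible, since that vertex and $y$ could be detached by cutting two lines. So $j=2$ and $K\ge k_-$, and the factor is $O(\delta)$.

In all other cases, refine the tree into a binary tree by adding auxiliary lines, which have weight one and bounded modulus. Parametrize each branching $p\to(p',p'')$ by the two new moduli and an azimuth $\varphi$, measured from the plane of the preceding branching. The volume element is $(p'p''/p)\,dp'dp''d\varphi$.

These Jacobians telescope to the product of the leaf moduli divided by $q$, which is bounded. The measure of the tree is therefore at most a constant times a product measure of moduli and azimuths on a compact set. This product measure converges weakly, because $w(p)\,dp$ tends to Lebesgue measure on the band plus atoms of mass $A_i$ at the $q_i$.

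Let $\mathcal Z$ be the closed set on which some branching triangle is degenerate or $K\in\mathcal R$. It remains to show that $\mathcal Z$ has limiting measure zero.

Degenerate triangles have measure zero. This is clear if one side has a Lebesgue distribution, and follows from (2.5) otherwise. If ${\bf p}_1$ and ${\bf p}_2$ are siblings in the binary tree, then $K$ is an auxiliary modulus and has no atoms.

If they are not siblings, fix nondegenerate moduli and use the following observation. Given two lines that are not siblings, and of which neither descends from the other, one of them branches from a line that is not an ancestor of the other. Varying the azimuth of that branching moves it around a nondegenerate cone while the other stays fixed.

Thus, after relabeling, ${\bf p}_1$ can be rotated about the line ${\bf p}_e$ from which it branches, with ${\bf p}_2$ fixed. This changes $K$ unless ${\bf p}_2$ is parallel to ${\bf p}_e$. If these two are siblings, they are not parallel. If they are not siblings, the same observation shows that the azimuths can be chosen to make them nonparallel.

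Hence $K^2$ is a nonconstant trigonometric polynomial in the azimuths, and its level sets have measure zero. This proves $I_G=o(\delta)$.

*Cut vertices and self-loops.* In general the integral factorizes over the blocks of $\bar G$. Each block is either a self-loop or a graph of the kind just treated. The block containing the external line contributes $1$ if it is a self-loop, and $O(\delta)$ otherwise. Any other self-loop contributes $O(\delta)$. Any other block, when opened at one line, contributes $\delta\int wI=O(\delta^2)$.

With more than one block we therefore have $I_G=O(\delta^2)$, unless $\bar G$ consists of two self-loops. In that case $L=1$ and $I_G=O(\delta)$. ∎

Every 1PI insertion is a skeleton whose lines have been replaced by chains of smaller insertions. A chain with $l$ insertions has weight $w\prod_1^l(wI)\le Cw$. By induction, $I_G\le C\delta$ for all insertions, and

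$$
\delta^L|S^{(L)}(k,t)|\le C_L\,w(k)\,e^{-c\delta t}.
\tag{3.7}
$$

Call a diagram *negligible* if it obeys this bound with a constant that tends to zero. The same induction shows that a diagram is negligible if it contains, at any depth, a skeleton with $L\ge2$.

The remaining diagrams are built from two kinds of insertion. A *bubble* consists of two cubic vertices joined by two chains. A *Hartree loop* is a chain closed on a quartic vertex, or the two-leg $\zeta$ vertex.

### C. The hydrodynamic vertices drop out

A chain that contains both an insertion and a flat segment has weight at most $C\delta w$, and makes the diagram negligible. A flat line can therefore survive only as an *undressed line of a bubble*.

This eliminates $\mathcal L_N$. Its first term has an unused factor $m\le C\delta$. So does its second term if either entering line starts at $\psi$, since we may choose the other as the parent line. Otherwise all three of its lines are flat, including the external leg of the bubble.

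An $\mathcal L_H$ vertex emits a flat line. This line must run directly to the other vertex of the bubble, which is therefore later. That vertex cannot also come from $\mathcal L_H$, because it would then have to be earlier as well. It must be the cubic vertex

$$
W=-\int\nabla U_2\cdot\boldsymbol\beta,\qquad U_2=-\tfrac12\theta^{1/2}P\psi^2 .
$$

Suppose that the flat line ends at a $\psi$ of $W$. We may use it as the parent line of $W$ in place of the usual one. It then has weight $CS_0$, while the displaced line, which starts at $\psi$, has weight $C$. Both choices give bounds at fixed momenta, so the flat line can be assigned the weight $C\min(1,S_0)$. By (3.1) and (3.2) the bubble is $o(\delta)$, and the diagram is negligible.

The only flat lines left run from an $\mathcal L_H$ vertex to the $\boldsymbol\beta$ of $W$. Call these lines *fast* and all others *slow*. Slow lines have weight $CS_0$.

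We now take the limit of $\delta^{L+1}$ times such a diagram, at $k=q_i^\delta+\delta\kappa$ and $t=s/\delta$. Use (3.2) for each bubble and polar coordinates for each Hartree loop. Write the modulus of each internal slow chain as $q_j^\delta+\delta\kappa'$, using the nearest shell.

If there are $J$ such chains, there are $J+L+1$ slow segments, so all powers of $\delta$ cancel. After the time integrations, the integrand is bounded by $C\prod(1+\kappa'^2)^{-1}$. By dominated convergence we may fix the $\kappa'$, the remaining angles, and the off-shell moduli of the fast lines. The triangle conditions converge because of (2.5).

On a slow line $mB\to0$. For a duration $s'/\delta$ with $s'>0$, it follows that

$$
f\to e^{-(b_j+d_j\kappa'^2)s'},\qquad S_0f'\to-e^{-(b_j+d_j\kappa'^2)s'}.
\tag{3.8}
$$

A fast line has bounded absolute integral and lasts a time $O(\delta)$, whereas the slow lines vary on the scale $1/\delta$. It can therefore be replaced by its time integral, with its two vertices placed at the same time. Other coincidences of vertex times have measure zero.

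To compute that integral, note that for any test function $\phi$ in the band,

$$
-\int\nabla\phi\cdot\boldsymbol\beta=\Big[\int\phi\,S_0\alpha,\ \mathcal L_0\Big].
\tag{3.9}
$$

The fast line is thus a total time derivative. Its integral replaces $\alpha^\dagger$ in $\mathcal L_H$ by $-U_2$, and $\boldsymbol\beta^\dagger$ by zero. The pair of vertices becomes the single quartic vertex

$$
+\,\theta^{1/2}\int\psi\,\nabla U_2\cdot\boldsymbol\beta .
$$

This is exactly minus the quartic vertex produced by the factor $\theta^{1/2}\psi$ in $\mathcal L_U$.

The collapsed bubbles correspond one to one with the Hartree loops on that vertex which join a leg of $U_2$ to one of the other two legs. Its remaining Hartree loops give $U_2$ zero momentum, and vanish because of $P$. The two sets of diagrams therefore cancel.

Only the vertices $-\int\nabla U\cdot\boldsymbol\beta$ remain. By (3.8) and (3.9), their limiting rules are those of the relaxational equation $\partial_t\psi=-B\psi-U+\text{white noise}$, with noise strength $2$. We have shown that the limit of (2.9) is the sum of the nested one-loop diagrams of this equation.

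The argument also allows a density-dependent viscous operator $P\gamma(n)\nabla^2\gamma(n)$ with matching noise, where $\gamma$ is analytic and $\gamma(0)=1$. This is the form that the $1/\rho$ viscous nonlinearity of Ref. [7] takes in the variable (momentum density)$/\sqrt\rho$. It adds vertices $\beta^\dagger\psi^l\beta$. For $l=1$ they are treated like $\mathcal L_H$, and their fast line integrates to zero. For $l\geq2$ they cannot emit an undressed line of a bubble. The limit is unchanged.

## IV. RESULTS AND DISCUSSION

Consider the MC equations

$$
\partial_sF_i(\kappa,s)+\omega_i(\kappa)F_i(\kappa,s)+\int_0^sM_i(s-s')\,\partial_{s'}F_i(\kappa,s')\,ds'=0,\qquad F_i(\kappa,0)=\frac1{\omega_i(\kappa)},
\tag{4.1}
$$

$$
M_i(s)=\frac g{8\pi^2q_i}{\sum_{j,l}}'q_jq_l\,\Phi_j(s)\Phi_l(s),\qquad\Phi_j(s)=\int_{-\infty}^\infty F_j(\kappa,s)\,d\kappa,
\tag{4.2}
$$

$$
\omega_i(\kappa)=b_i+d_i\kappa^2+h_i-M_i(0),\qquad h_i=g\zeta(q_i)+\frac g{2\pi^2}\sum_jq_j^2\,\Phi_j(0).
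\tag{4.3}
$$

The sums run over the shells in the band. The prime requires $q_i,q_j,q_l$ to form a triangle.

**Theorem.** *For small $|g|$, Eqs. (4.1)–(4.3) have a solution $F_i=\sum_Lg^LF_i^{(L)}$, and this series converges uniformly in $\kappa$ and $s$. In the limit (2.8), the loop coefficients of the full equations (2.6) and (2.7) satisfy*

$$
\delta^{L+1}S^{(L)}(q_i^\delta+\delta\kappa,\ s/\delta)\ \longrightarrow\ F_i^{(L)}(\kappa,s)
\tag{4.4}
$$

*for every $L$, $i$, $\kappa$ and $s\ge0$. Their integrals over $s$ converge as well.*

*Proof.* By Section III, the limit is the sum of the nested one-loop diagrams. These are generated by the Dyson equations for the correlation $F$ and the response $R$ (see Ref. [9]):

$$
R=R_0+R_0\star(\Sigma-h\mathbb 1)\star R,\qquad F=R\star(2\cdot\mathbb 1+M)\star\check R .
\tag{4.5}
$$

Here $\star$ is convolution in time, $\mathbb 1$ is its unit, $\check R(s)=R(-s)$, and $M$ is extended evenly. For $s>0$,

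$$
R_0=e^{-(b_i+d_i\kappa^2)s},\qquad\Sigma_i=\frac g{4\pi^2q_i}{\sum_{j,l}}'q_jq_l\,\Phi_j\int R_l\,d\kappa ,
$$

and both vanish for $s<0$. The coefficients in $M$, $\Sigma$ and $h$ follow from (3.2) and the vertices $\psi^2/2$ and $\psi^3/3$.

Use the norms

$$
\|F\|=\sup(1+\kappa^2)|F|,\qquad\|R\|=\sup|R|+\sup(1+\kappa^2)\int|R|\,ds .
$$

They control $h$, $\sup|M|$ and $\int|\Sigma|$. The right sides of (4.5) are therefore bounded polynomial maps of $(R,F,g)$. At $g=0$ the linearized system is triangular with unit diagonal. The analytic implicit function theorem gives convergence for small $|g|$.

It remains to reduce (4.5) to (4.1). Suppose that $R=-\partial_sF$ for $s>0$ through order $g^L$, as is true for $L=0$. Then $\Sigma=-\partial_sM$ through order $g^{L+1}$. To that order, the Laplace transforms satisfy

$$
1/\hat R=\omega+z(1+\hat M).
$$

For imaginary $z$ this implies

$$
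|\hat R|^2\,{\rm Re}(1+\hat M)={\rm Re}\,\frac{\omega^{-1}-\hat R}{z}.
$$

By (4.5), the left side is half the power spectrum of $F$. Hence $F(s)=\int_s^\infty R$ through order $g^{L+1}$, which completes the induction. Finally, $\hat F=(\omega^{-1}-\hat R)/z$ is the Laplace transform of (4.1). ∎

In unscaled variables, (4.1) and (4.2) are Eq. (1.1). Since $\rho_0C\to1$ on the shells, the kernel is the standard MC functional [2], with $1/\rho_0$ replaced by the noise strength $\theta$.

### A. The solution for one shell

We now analyze the resummed equations, at any coupling, for a band that contains only $q_1$. This is the case for the LVD cutoffs quoted in Section II. Write

$$
\omega_1(\kappa)=\omega_0(1+\xi^2),\qquad u=\omega_0s,\qquad A=\Phi_1(0),\qquad\phi=\Phi_1/A,
$$

and let $C(\xi,u)$ be the normalized correlation function. The only parameter is

$$
\Lambda=\frac{M_1(0)}{\omega_0}=\frac{g\,q_1A^2}{8\pi^2\omega_0}.
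$$

The integral over $\xi$ is elementary, and the equations become

$$
1-z\hat C=\frac{1+\xi^2}{1+\xi^2+E},\qquad1-z\hat\phi=(1+E)^{-1/2},\qquad E=z+\Lambda z\,\widehat{\phi^2}.
\tag{4.6}
$$

Let $\phi$ be nonincreasing with values in $[0,1]$. Then $E$ is the Laplace exponent of an increasing process $T_r$ with unit drift, whose jumps larger than $u$ occur at rate $\Lambda\phi(u)^2$. Infinite jumps are allowed. The first equation in (4.6) says that

$$
C(\xi,u)={\rm Prob}(T_r>u),\qquad r\ \text{exponential with rate }1+\xi^2 .
\tag{4.7}
$$

The second says the same for $\phi$, with $r$ drawn from a Gamma distribution of shape $1/2$.

This defines an order-preserving map on $\phi$. Its iterates starting from $\phi\equiv1$ decrease to a solution, for every $\Lambda\ge0$.

The solution is unique among those for which $\int|\partial_uC|\,du$ is bounded in $\xi$. Indeed, (4.6) gives

$$
C_1-C_2=\frac{\Lambda}{1+\xi^2}\,(\phi_1^2-\phi_2^2)\star\partial_uC_1\star\partial_uC_2 .
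$$

The monotone solution has $|\partial_uC_1|\le1+\xi^2$ by (4.1), so Gronwall's inequality applies. In particular, it coincides with the sum of the series at small $g$.

**The glass singularity.** Letting $z\to0$ shows that $\phi_\infty=\phi(\infty)$ solves

$$
\phi_\infty=1-(1+\Lambda\phi_\infty^2)^{-1/2}.
$$

Every iterate lies above every root, so $\phi_\infty$ is the largest root. This is Götze's maximum property [2]. With $y=1-\phi_\infty$, a nonzero root requires $\Lambda=(1+y)/[y^2(1-y)]$. The right side is smallest when $y^2+y=1$. Hence

$$
\Lambda_c=\frac{11+5\sqrt5}2\simeq11.09,\qquad
C_c(\xi,\infty)=\frac{1+\sqrt5}{3+\sqrt5+2\xi^2}.
\tag{4.8}
$$

Expanding (4.6) to second order about this plateau gives the MC exponent parameter $\lambda=\Lambda_cy^4/3=(1+\sqrt5)/6$.

The schematic model of Ref. [1] has instead $\Lambda_c=4$ and $\lambda=1/2$. It gives every mode in the peak the same correlator. Equation (4.6) shows that this simplification fails however narrow the peak is.

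**Relaxation times.** For $\Lambda<\Lambda_c$, choose $u_0$ with $\Lambda\phi(u_0)\le1$. Then

$$
\hat\phi\le\frac E{2z}\le\frac{1+\Lambda u_0+\hat\phi}2,
$$

so $\phi$ is integrable. Put $Z=1+\Lambda\int\phi^2du$. Equation (4.6) gives $\int\phi\,du=Z/2$. In physical units, the integrated relaxation time is

$$
\tau(k)=Z\,\nu\,S(k,0),\qquad\text{with }1\le Z\le(1-\Lambda/2)^{-1}\text{ if }\Lambda<2 .
\tag{4.9}
$$

With the Enskog viscosity and fixed $g$, the time at the peak grows as $(1-\eta_f)^{-6}$.

**Stretching.** The first two moments of $T_r$ in (4.7) give

$$
\frac{\int uC\,du}{\left(\int C\,du\right)^2}=1+(1+\xi^2)\,\frac{\Lambda}{Z^2}\int u\,\phi^2\,du .
\tag{4.10}
$$

This ratio is one for an exponential, and exceeds one for a stretched exponential. The decay is thus broadened at every wavenumber of the shell, and least at the top of the peak. The excess is exactly proportional to $1/S(k,0)$. The same trend is seen in numerical MC solutions [17].

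**Two-stage decay.** For large $\xi$, the probability of one jump in (4.7) is $\Lambda\xi^{-2}+O(\xi^{-4})$. The probability of more than one is $O(\xi^{-4})$. For fixed $u>0$ it follows that

$$
C(\xi,u/\xi^2)\to e^{-u},\qquad\xi^2\,C(\xi,u)\to\Lambda\,\phi(u)^2 .
\tag{4.11}
$$

On the flanks of the peak there are therefore two stages, with time scales separated by a factor of order $\xi^2$. The slow stage has amplitude $\Lambda S(k,0)/S_{\max}$. LVD introduced a two-stage form as a fit, and noticed that its amplitude follows the statics. Here both properties follow from the equations of motion.

### B. The strength of the feedback

For the LVD choice $\zeta=0$, put $a=A/A_1=(b_1/\omega_0)^{1/2}$, where $A_1\simeq6.594$. Equation (4.3) becomes

$$
b_1(a^{-2}-1)=\frac{g\,q_1}{8\pi^2}\,aA_1\,(4q_1-aA_1).
$$

On $0<a\le1$ the left side decreases from infinity to zero and the right side increases. There is thus one solution for each $g\ge0$, and

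$$
\Lambda=\frac{(1-a^2)\,aA_1}{4q_1-aA_1}\le\frac2{3\sqrt3}\,\frac{A_1}{4q_1-A_1}<0.09 .
\tag{4.12}
$$

The Hartree term lowers the peak before the feedback can become strong. By (4.9), memory changes the relaxation time by less than five percent for every $g$. In this limit, the slowing down of the unmodified model comes almost entirely from the bare viscosity and the static peak.

One may instead require that the structure factor of the fluctuating system equal the PY one. This is achieved by

$$
\zeta(q_1)=-\frac{q_1A_1(4q_1-A_1)}{8\pi^2},
$$

which gives $\omega_0=b_1$. Then $\Lambda$ is proportional to $g$ and can take any value.

At strong coupling, however, the isotropic solution is unstable. Let $\omega_0$ depend on direction in the static equation, and perturb it by a spherical harmonic of even order $\ell>0$. The Hartree term is unchanged. Since $A\propto\omega_0^{-1/2}$ and the triangles are equilateral, the bubble returns the perturbation multiplied by $\Lambda P_\ell(1/2)$.

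The values $P_2(1/2)$ and $P_4(1/2)$ are negative, and $P_6(1/2)=331/1024$. Bernstein's inequality, $|P_\ell(\cos\vartheta)|^2<2/(\pi\ell\sin\vartheta)$, gives $|P_\ell(1/2)|<0.31$ for $\ell\ge8$. The first instability therefore has $\ell=6$ and occurs at

$$
\Lambda_6=\frac{1024}{331}\simeq3.09<\Lambda_c .
\tag{4.13}
$$

This is the harmonic associated with bond-orientational order [18]. For one shell, we expect the isotropic solution to describe a liquid only below $\Lambda_6$. The ideal glass singularity lies on its unstable continuation.

### C. Scope

The theorem takes $\delta\to0$ at each order and then sums the series. We have not proved that these two operations can be interchanged. Crystallization and activated hopping lie outside the expansion, so the result does not decide whether such processes produce a Vogel–Fulcher law.

The limit $\eta_f\to1$ is a limit of the RY–PY functional, beyond the close packing of real spheres. The noise is weaker than thermal, and our constants are not uniform as the cutoffs are removed. We therefore claim no quantitative accuracy at the densities simulated by LVD.

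Within these limits, the comparison of NFH with MC theory that LVD began numerically has an exact answer. The two agree at every order, and the width of the peaks of the structure factor is the small parameter that controls the agreement.
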